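# The helicity density matrix element $\rho_{1,-1}$ of vector mesons in polarized $e^+e^-$ annihilation at next-to-leading order in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract:** At leading power, the element $\rho_{1,-1}$ of a vector meson produced in $e^+e^-$ annihilation comes from the fragmentation of linearly polarized gluons. The corresponding coefficient function is computed here in closed form through order $\alpha_s^2$, including the axial quark loop. This gives $\rho_{1,-1}$ at next-to-leading order for arbitrary beam polarizations, with photon and $Z$ exchange. At the $Z$ pole the correction roughly doubles the lowest order coefficient. The dependence on the quark couplings differs from that of the coherent fragmentation model, so the two mechanisms can be told apart.

## 1 - Introduction

Anselmino, Bertini, Caruso, Murgia and Quintairos [1] predicted the off-diagonal element $\rho_{1,-1}(V)$ in $e^+e^-\to VX$ for any spin state of the beams. They used the coherent fragmentation model [2], in which

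$$\rho_{1,-1}(V)\simeq[1-\rho_{0,0}(V)]\,\rho_{+-;-+}(q\bar q),\tag{1}$$

and computed the $q\bar q$ density matrix at zeroth order in $\alpha_s$. For unpolarized beams at the $Z$ pole,

$$\rho_{+-;-+}(q\bar q)\simeq\frac12\,\frac{(g_V^2-g_A^2)_q}{(g_V^2+g_A^2)_q}\,\frac{\sin^2\theta}{1+\cos^2\theta}.\tag{2}$$

OPAL found negative values of $\rho_{1,-1}$, in line with this model, while DELPHI found values compatible with zero [3]. Later studies have treated two-hadron final states [4] and the spin state of the quark pair with transversely polarized beams [5].

Eq. (1) does not follow from QCD factorization. A fragmenting quark cannot transfer two units of helicity to the meson, whereas a gluon can [6]. The relevant gluon fragmentation function was identified by Schäfer, Szymanowski and Teryaev [7]. The linear polarization of the gluon in $e^+e^-\to q\bar qg$ is known at order $\alpha_s$, also with massive quarks and polarized beams [8].

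To our knowledge the next order has not been computed. The closest result is the two-loop gluon transversity coefficient of Ji and Schoenleber [9], which refers to deeply virtual Compton scattering (DVCS).

We obtain here the complete order $\alpha_s^2$ term for $e^+e^-\to VX$, Eqs. (29)-(31). We assume standard collinear factorization [10] and work at leading power with five massless flavours. The helicity amplitudes are taken from Refs. [11, 12], and the phase space is sliced in the manner of Ref. [12]. The new step is the analytic integration of the double helicity flip interference.

Section 2 contains the computation. Section 3 gives numerical values and treats the beam configurations of Ref. [1]. Checks and conclusions are in Section 4.

## 2 - Computation of $\rho_{1,-1}(V)$

Let $P_\mp$ be the degrees of polarization of $e^\mp$. Let $\alpha_\mp$ and $\beta_\mp$ be the polar and azimuthal angles of their spins, measured from the $e^-$ direction and the production plane. Only the states with spin $\sigma=\pm1$ along the beam annihilate, and their density matrix is

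$$r_{\pm\pm}=\tfrac14(1\pm P_-\cos\alpha_-)(1\pm P_+\cos\alpha_+),\qquad r_{+-}=r_{-+}^*=\tfrac14P_-P_+\sin\alpha_-\sin\alpha_+\,e^{-i(\beta_-+\beta_+)}.$$

For a quark of helicity sign $h$ the electroweak coupling is

$$G^q_{\sigma h}=e_q-g_Z\,(g_V-\sigma g_A)_l\,(g_V-hg_A)_q,\qquad g_Z=\frac{1}{\sin^22\theta_W}\,\frac{s}{s-M_Z^2+iM_Z\Gamma_Z},$$

with $g_A=T_3$ and $g_V=T_3-2e_f\sin^2\theta_W$. We define

$$\Gamma_{\sigma\sigma'}=\sum_{q,h}G^q_{\sigma h}G^{q*}_{\sigma'h},\qquad \Gamma^A_{\sigma\sigma'}=|g_Z|^2(g_V-\sigma g_A)_l\,(g_V-\sigma'g_A)_l.\tag{3}$$

The virtual boson has spin $m=\pm1$ along the meson direction with amplitude $(1+\sigma m\cos\theta)/2$. Angular momentum conservation about this direction implies that only $m=1$, $m'=-1$ contributes to $\rho_{1,-1}$. Massless quark lines conserve helicity, and parity makes the two values of $h$ contribute equally. Hence

$$\rho_{1,-1}\,\frac{d\sigma}{dx_E\,d\Omega}=\frac{3\alpha^2}{4s}\sum_{\sigma,\sigma'}r_{\sigma\sigma'}(1+\sigma\cos\theta)(1-\sigma'\cos\theta)\left[\Gamma_{\sigma\sigma'}F_\Delta+\Gamma^A_{\sigma\sigma'}F^A_\Delta\right],\tag{4}$$

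where the second term arises when the $Z$ couples to a closed quark loop. Factorization gives

$$F_\Delta(x_E)=\int_{x_E}^1\frac{dx}{x}\,C(x)\,D_\Delta\!\left(\frac{x_E}{x}\right),\tag{5}$$

and likewise for $F^A_\Delta$ with a coefficient $C^A$. Here $D_\Delta$ is the $\overline{\rm MS}$ fragmentation function of a linearly polarized gluon into a meson polarized parallel to it, minus that into a meson polarized perpendicular to it in the transverse plane.

**Lowest order.** We set $s=1$. The observed gluon has momentum $k$ and energy fraction $x$, and $y=1-x$. The boson momentum is $k/x+n$, with $n^2=0$.

The quark is labelled 1, the antiquark 2, and a further gluon 3. Each of these has a fraction $z_i=s_{ik}/x$ and a complex transverse momentum $p_i=z_iu_i$. We write $\bar z_i=1-z_i$. Then

$$\sum z_i=1,\qquad\sum z_iu_i=0,\qquad\sum z_i|u_i|^2=y,$$

$$\langle ij\rangle=\sqrt{z_iz_j}\,(u_i-u_j),\quad\langle ik\rangle=\sqrt{xz_i},\quad\langle in\rangle=\sqrt{z_i}\,u_i,\quad\langle nk\rangle=\sqrt x,\quad[ab]=\langle ba\rangle^*.\tag{6}$$

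We need the amplitudes $M_\pm$ in which the boson spin $m$ and the gluon helicity both equal $\pm1$. They follow from the usual amplitudes with lepton legs $(\ell^-,\bar\ell^+)$. One gives these legs the incoming momenta $(k/x,n)$ for $M_+$ and $(n,k/x)$ for $M_-$.

The tree amplitude $\langle2\ell\rangle^2/(\langle1k\rangle\langle k2\rangle\langle\ell\bar\ell\rangle)$ and its conjugates give

$$M_\pm=\frac{\sqrt{z_1z_2}}{2x}\left[\frac{1\pm h}{z_1}-\frac{1\mp h}{z_2}\right].\tag{7}$$

The relative sign can be read off at $y\to0$. There the two Feynman diagrams reduce to $\bar u\,\gamma\!\cdot\!k\,[(1\pm\gamma_5)/z_1-(1\mp\gamma_5)/z_2]\,v$.

For $h=+1$ and $z_1\to0$, the square $|M_+|^2$ must reproduce the splitting probability $(\alpha_sC_F/2\pi)\,dz_1/(xz_1)$. This fixes the normalization, and at lowest order

$$C=\frac{\alpha_sC_F}{2\pi}\,x\int_0^1dz_1\,M_+M_-^*.$$

Since $M_+M_-^*=-1/x^2$, we write

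$$C(x)=-\frac{\alpha_sC_F}{2\pi x}\,[1+a_sR(x)],\qquad R=N_cR_1-\frac{R_2}{N_c},\qquad a_s=\frac{\alpha_s}{4\pi}.\tag{8}$$

We now compute $R_1$ and $R_2$, taking $h=+1$ and both scales equal to $\sqrt s$.

**Real emission.** It suffices to give gluon 3 positive helicity. The other helicity is related by CP and gives the complex conjugate with $1\leftrightarrow2$.

Call I the colour ordering $(1,3,k,2)$ and II the ordering $(1,k,3,2)$. The amplitudes $M_+^{\rm I,II}$ are of the MHV form just used, with one more factor in the chain of denominators. The other two are [11]

$$\begin{aligned}
M_-^{\rm I}&=\frac{\langle k1\rangle[13]\langle2\ell\rangle\langle k|1{+}3|\bar\ell]}{\langle13\rangle s_{3k}T_2}-\frac{\langle k2\rangle[23][1\bar\ell]\langle\ell|k{+}2|3]}{[k2]\,s_{3k}T_1}-\frac{\langle\ell|k{+}2|3]\langle k|1{+}3|\bar\ell]}{\langle13\rangle[k2]\,s_{3k}},\\
M_-^{\rm II}&=-\frac{[13]^2\langle2\ell\rangle\langle k|1{+}3|\bar\ell]}{[1k]\,s_{3k}T_2}+\frac{\langle k2\rangle^2[1\bar\ell]\langle\ell|k{+}2|3]}{\langle32\rangle s_{3k}T_1}+\frac{[13]\langle k2\rangle[1\bar\ell]\langle2\ell\rangle}{[1k]\langle32\rangle s_{3k}}.
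\end{aligned}\tag{9}$$

Here $T_1=s_{23}+x\bar z_1$ and $T_2=s_{13}+x\bar z_2$. The common phase is chosen so that, with the spinors (6), the soft limit reproduces Eq. (7).

Put $v=u_1-u_3$ and $w=u_2-u_3$, so that $u_1=\bar z_1v-z_2w$ and $u_2=\bar z_2w-z_1v$. Momentum conservation gives

$$\langle k|1{+}3|\bar\ell]=\sqrt x\,\bar z_2,\qquad\frac{\langle\ell|k{+}2|3]}{\sqrt{z_3}}=1-z_1u_1v^*=\frac{T_1-z_1z_2u_1w^*}{\bar z_1}.$$

We substitute these into Eq. (9) and eliminate $x$ from the numerators in favour of $T_1$ and $T_2$. Writing $xM_+^i=\sqrt{z_2/z_1}\,a_i$ and $xM_-^i=-\sqrt{z_1/z_2}\,b_i$, we find

$$\begin{aligned}
a_{\rm I}&=\frac1{z_3v},&b_{\rm I}&=\frac{\bar z_2}{z_1z_3v}-K+z_1H_2,\\
a_{\rm II}&=-\frac1{z_3w},&b_{\rm II}&=-\frac{z_2}{\bar z_1z_3w}+\frac{z_2}{\bar z_1}K-\bar z_2H_2,
\end{aligned}\tag{10}$$

where

$$H_1=\frac{z_1u_1w^{*2}}{T_1},\qquad H_2=\frac{z_2u_2v^{*2}}{T_2},\qquad K=v^*+\frac{z_2w^*-z_2^2H_1}{\bar z_1}.$$

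At fixed $z_i$ the recoil phase space is the three-sphere $z_1z_3|v|^2+z_2|u_2|^2=y\bar z_2$. Denote the average over it by $\langle\cdots\rangle$. The three-body phase space, divided by the integrated two-body one, is $y\,dz_1dz_3\langle\cdots\rangle/16\pi^2$. After the colour sum, the real contribution to $R$ is therefore

$$2\int dz_1dz_3\left[N_cJ_1-\frac{J_2}{N_c}\right],\tag{11}$$

$$J_1=y\,\langle a_{\rm I}^*b_{\rm I}+a_{\rm II}^*b_{\rm II}\rangle,\qquad J_2=y\,\langle(a_{\rm I}+a_{\rm II})^*(b_{\rm I}+b_{\rm II})\rangle.$$

On the sphere, $t=s_{13}/(y\bar z_2)$ is uniform in $[0,1]$, and the relative phase $\varphi$ of $v$ and $u_2$ is uniform too. One has

$$z_2|u_2|^2=y\bar z_2(1-t),\qquad T_2=\bar z_2(x+yt),\qquad\bar z_2w=u_2+z_1v.$$

The condition $z_1|v|>|u_2|$ is equivalent to $t>\tau$, with

$$\tau=\frac{z_3}{\bar z_1\bar z_2}.$$

Expanding $1/w$ as a geometric series on each side of $t=\tau$ gives

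$$\Big\langle\frac vw\Big\rangle_\varphi=\frac{\bar z_2}{z_1}\,\Theta(t-\tau),\qquad\Big\langle\frac{u_2v^{*2}}{w^*}\Big\rangle_\varphi=-\frac{\bar z_2|u_2|^2}{z_1^2}\,\Theta(t-\tau).\tag{12}$$

Define $\Lambda=-\ln(x+y\tau)$ and $j=\Lambda-y(1-\tau)$. Integration over $t$ yields

$$\Big\langle\frac vw\Big\rangle=\frac{z_2}{\bar z_1},\qquad y\Big\langle\frac1{v^*w}\Big\rangle=-z_3\ln\tau,\qquad\Big\langle\frac{H_2}{v^*}\Big\rangle=0,\qquad y\Big\langle\frac{H_2}{w^*}\Big\rangle=-\frac{\bar z_2\,j}{z_1^2}.\tag{13}$$

The same relations hold with $1\leftrightarrow2$ and $v\leftrightarrow w$. In particular, $y\langle K/v^*\rangle=y+\Lambda$ and $\langle K/w^*\rangle=2z_2/\bar z_1$. Thus

$$\begin{aligned}
J_1&=J_c-\frac1{z_3}\left[y+\Lambda+\frac{2yz_2^2}{\bar z_1^2}+\frac{\bar z_2^2\,j}{z_1^2}\right],\\
J_2&=J_c+\left(\frac{\bar z_2}{z_1}+\frac{z_2}{\bar z_1}\right)\frac{\ln\tau}{z_3}-\frac{y+\Lambda}{\bar z_1}+\frac{2yz_2}{\bar z_1^2}-\frac{\bar z_2\,j}{z_1^2}.
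\end{aligned}\tag{14}$$

The term

$$J_c=\frac1{z_3}\left[\int\frac{ds_{13}}{s_{13}}+\frac{z_2^2}{\bar z_1^2}\int\frac{ds_{23}}{s_{23}}\right]$$

contains the singularities in which gluon 3 is collinear to the quark or the antiquark. Its upper limits are $y\bar z_2$ and $y\bar z_1$. The regions $z_1\to0$ and $z_2\to0$ are integrable, because a quark does not mix with a linearly polarized gluon.

We first integrate the terms other than $J_c$ over $z_3>\delta$, with $\delta\to0$. With $z=\bar z_2$ one has

$$\frac{dz_1dz_3}{z_3}=\frac{dz\,d\tau}{\tau(1-\tau z)},\qquad\frac{z_1}{\bar z_2}=\frac{1-\tau}{1-\tau z},$$

and the cut becomes $\tau>\delta/[z(1-z)]$. The terms containing $\Lambda$ or $j$ are integrated over $z$ and then by parts in $\tau$. For the others it is simpler to use $z$ and $z_1/z$, after exchanging $1\leftrightarrow2$ where needed.

Set $\lambda=\ln\delta$, $\zeta_2=\pi^2/6$ and $E=\zeta_2-{\rm Li}_2(y)$. With the measure $dz_1dz_3$ understood,

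$$\begin{aligned}
&\int\frac1{z_3}=-\lambda-1,\qquad\int\frac{z_2^2}{\bar z_1^2z_3}=-\lambda-\frac52,\qquad\int\Big(\frac1{\bar z_1}-\frac{2z_2}{\bar z_1^2}\Big)=0,\\
&\int\frac\Lambda{z_3}=(\lambda+1)\ln x-\frac12\ln^2x-\frac{yE}x,\qquad\int\frac\Lambda{\bar z_1}=\zeta_2-\ln x-\frac Ex,\\
&\int\frac{\bar z_2^2\,j}{z_1^2z_3}=(\lambda+2)(\ln x+y)-\frac12\ln^2x+\frac{y+x\ln x}2,\qquad\int\frac{\bar z_2\,j}{z_1^2}=\frac{y+x\ln x}2,\\
&\int\Big(\frac{\bar z_2}{z_1}+\frac{z_2}{\bar z_1}\Big)\frac{\ln\tau}{z_3}=-\lambda^2-4\lambda-8+\zeta_2.
\end{aligned}\tag{15}$$

These give the hard contributions

$$\begin{aligned}
R_1^{h}&=-4\lambda(\ln x-y)+2\ln^2x-(6+x)\ln x+7y+2yE/x,\\
R_2^{h}&=-2\lambda^2-8\lambda-16+(2-x)\ln x-y+2E/x.
\end{aligned}\tag{16}$$

**Singular regions.** These are treated in $d=4-2\epsilon$ dimensions. In each of them the cross section factorizes on the $d$-dimensional Born term. The poles cancel at fixed Born kinematics, so the $O(\epsilon)$ part of that term is not needed.

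Consider $J_c$ for a quark line of fraction $z$, with the quark keeping a fraction $\xi<1-\delta/z$. The two gluon helicities together give the measure

$$2C_F\int_0^{yz}\frac{ds'}{s'^{\,1+\epsilon}}\int d\xi\,[\xi(1-\xi)]^{-\epsilon}\left[\frac{1+\xi^2}{1-\xi}-\epsilon(1-\xi)\right].$$

Adding the quark and the antiquark,

$$\begin{aligned}
R^c_1=R^c_2&=\int_0^1dz_1\sum_{i=1,2}\left\{\Big(2\ln\frac{z_i}\delta-\frac32\Big)\Big(\ln(yz_i)-\frac1\epsilon\Big)-\ln^2\frac{z_i}\delta+\frac72-2\zeta_2\right\}\\
&=(4\lambda+7)\Big(\frac1\epsilon-\ln y\Big)-2\lambda^2+14-4\zeta_2.
\end{aligned}\tag{17}$$

For $z_3<\delta$, gluon 3 is soft or collinear to $k$. The eikonal factor is

$$2\Big[N_c(W_{1k}+W_{2k})-\frac{W_{12}}{N_c}\Big],\qquad W_{ik}=\frac1{|p_3-z_3u_i|^2},\qquad W_{12}=\frac{z_3^2|u_1-u_2|^2}{|p_3-z_3u_1|^2|p_3-z_3u_2|^2}.$$

The transverse integral of $W_{12}$ is a massless bubble, equal to $-(2/\epsilon)(z_3^2|u_1-u_2|^2)^{-\epsilon}$ to the accuracy needed. Since $|u_1-u_2|^2=y/z_1z_2$, integration over $dz_3/z_3$ gives

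$$\begin{aligned}
R_2^s&=\frac2{\epsilon^2}\int_0^1dz_1\Big(\frac{\delta^2y}{z_1z_2}\Big)^{-\epsilon}\\
&=\frac2{\epsilon^2}-\frac{2(2\lambda+\ln y+2)}\epsilon+(2\lambda+\ln y)^2+4(2\lambda+\ln y)+8-2\zeta_2.
\end{aligned}\tag{18}$$

Each $W_{ik}$ differs from its collinear limit $1/|p_3|^2$ by a shift of $p_3$, and the difference integrates to zero. The $N_c$ term is therefore given entirely by the splitting $g\to gg$ with $s_{3k}<x\delta$.

For linear polarization the splitting kernel is $2C_A\,\xi/(1-\xi)$, with no $O(\epsilon)$ term [13]. Let $B_\epsilon(\xi)$ be the $d$-dimensional Born value of $C(x/\xi)/[\xi C(x)]$, which equals 1 at $\epsilon=0$. Adding the $\overline{\rm MS}$ counterterm of $D_\Delta$, we have

$$R_1^s=-\frac4\epsilon(x\delta)^{-\epsilon}\int_x^1d\xi\,\frac{\xi^{1-\epsilon}B_\epsilon(\xi)}{(1-\xi)^{1+\epsilon}}+\frac4\epsilon\int_x^1d\xi\,\frac{\xi\,B_\epsilon(\xi)}{(1-\xi)_+}.\tag{19}$$

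The remaining part of the counterterm, $\beta_0/\epsilon$, cancels against the renormalization of $\alpha_s$. Expanding in $\epsilon$,

$$\begin{aligned}
R_1^s={}&\frac4{\epsilon^2}-\frac{4(\lambda+\ln x)}\epsilon+2(\lambda+\ln x)^2+4(\lambda+\ln x)(\ln y-y)\\
&+2\ln^2y-4y\ln y+4x\ln x+8y-4\,{\rm Li}_2(y).
\end{aligned}\tag{20}$$

**Virtual corrections.** We use the one-loop amplitudes of Ref. [12], in the form given in Appendix IV of Ref. [11], converted to the 't Hooft-Veltman scheme. They involve

$$L_0(r)=\frac{\ln r}{1-r},\qquad L_1(r)=\frac{L_0(r)+1}{1-r},$$

$${\rm Ls}(r,r')={\rm Li}_2(1-r)+{\rm Li}_2(1-r')+\ln r\ln r'-\zeta_2.$$

Write the relative correction to $M_+$ as $a_s(N_cV_1-V_2/N_c)$. For incoming leptons the square spinors of $\ell$ and $\bar\ell$ change sign. The leading colour amplitude is

$$\begin{aligned}
V_1={}&-\frac{(-s_{1k})^{-\epsilon}+(-s_{2k})^{-\epsilon}}{\epsilon^2}-\frac{3(-s_{2k})^{-\epsilon}}{2\epsilon}-\frac72\\
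&-{\rm Ls}(s_{1k},s_{2k})+\omega L_0(s_{2k})-\frac{\omega^2}2L_1(s_{2k}),
\end{aligned}\tag{21}$$

where $\omega=\langle21\rangle[1\bar\ell]\langle\bar\ell\ell\rangle/\langle2\ell\rangle$. In our kinematics $\omega=-y$.

In the subleading colour amplitude, $\langle k\ell\rangle=0$ removes two terms and makes the coefficient of ${\rm Ls}(y,s_{2k})$ vanish. Besides the poles and their constant, what is left is

$$-{\rm Ls}(y,s_{1k})+s_{1k}L_0(s_{2k})+\frac{s_{1k}^2}{2s_{2k}^2}L_1\Big(\frac1{s_{2k}}\Big)+\frac{[k\bar\ell]\,([1k][2\bar\ell]+[2k][1\bar\ell])\,\langle2k\rangle\langle\ell\bar\ell\rangle}{2\,[12][2k][\ell\bar\ell]\,\langle2\ell\rangle^2}.\tag{22}$$

The last term equals $x(z_1-z_2)/2z_2$, and its pole at $z_2=0$ cancels that of the preceding term. Hence

$$V_2=-\frac{(-y)^{-\epsilon}}{\epsilon^2}-\frac{3(-1)^{-\epsilon}}{2\epsilon}-4-{\rm Ls}(y,s_{1k})+s_{1k}L_0(s_{2k})-\frac{s_{1k}^2}2L_1(s_{2k})-\frac{s_{2k}}2.\tag{23}$$

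The correction to $M_-$ follows from $1\leftrightarrow2$, so $R_i^v=2\,{\rm Re}\int_0^1dz_1V_i$. With $s_{ik}=xz_i$, the integrals over $z_1$ are

$$\begin{aligned}
&\int{\rm Li}_2(1-s_{1k})={\rm Li}_2(y)+\frac Ex+\ln x-1,\qquad\int L_0(s_{2k})=-\frac Ex,\qquad\int L_1(s_{2k})=\frac{\ln x}y,\\
&\int s_{1k}L_0(s_{2k})=\ln x-1+\frac{yE}x,\qquad\int s_{1k}^2L_1(s_{2k})=(2-x)\ln x-\frac x2-2y+\frac{2yE}x.
\end{aligned}\tag{24}$$

They give

$$R_1^v=-\frac4{\epsilon^2}+\frac{4\ln x-7}\epsilon-4\ln^2x+(6+x)\ln x-14+16\zeta_2-4\,{\rm Li}_2(y)-\frac{2(1+x)E}x,\tag{25}$$

$$R_2^v=-\frac2{\epsilon^2}+\frac{2\ln y-3}\epsilon-\ln^2y+2\ln y-8+6\zeta_2-(2-x)\ln x+2y-\frac{2E}x.\tag{26}$$

There remains the triangle graph $Z\to g\,g^*\to g\,q\bar q$. A loop of flavour $f$ adds to $G^q_{\sigma h}M_\pm$ the term

$$\pm a_s\,(G^f_{\sigma+}-G^f_{\sigma-})\,x\sqrt{z_1z_2}\;{\cal L}_f.\tag{27}$$

Here ${\cal L}_f=L_1(y)$ for a massless quark, and ${\cal L}_t=s/12m_t^2+O(s^2/m_t^4)$ for the top quark [11].

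The sign and normalization in our conventions follow from the cut in $y$. The $J=1$ projection of $G^f_{\sigma h}M_+$, averaged over $h$, is $3\sqrt{z_1z_2}\,(G^f_{\sigma+}-G^f_{\sigma-})/2x$. Annihilation through a gluon multiplies it by the vacuum polarization factor $-2\pi ia_s/3$. This is the absorptive part of Eq. (27).

The light doublets cancel, both in the loop and in the final state. The interference with Eq. (7) then has the coupling $\Gamma^A$ of Eq. (3), and its coefficient is the lowest order $C(x)$ times $a_sx^2[L_1(y)-s/12m_t^2]$.

**Result.** We add Eqs. (16)-(18), (20), (25) and (26). All poles, all dependence on $\delta$ and all terms in $1/x$ cancel, leaving

$$\begin{aligned}
R_1&=2\ln^2y+4\ln x\ln y-4\,{\rm Li}_2(y)+8\zeta_2-4(1-2x)\ln x-(7+4y)\ln y+15y,\\
R_2&=-\ln y-1-x.
\end{aligned}\tag{28}$$

The scale dependence follows from the running of $\alpha_s$ and from the kernel $2C_A\xi/(1-\xi)_++\tfrac12\beta_0\,\delta(1-\xi)$, with $\beta_0=\tfrac{11}3C_A-\tfrac23n_f$. Using $-1/N_c=2C_F-C_A$, and taking $\alpha_s=\alpha_s(\mu_R)$, we obtain

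$$\boxed{\;C(x)=-\frac{\alpha_sC_F}{2\pi x}\left\{1+\frac{\alpha_s}{4\pi}\left[C_Fc_F+C_Ac_A+4C_A\big(\ln(1-x)-1+x\big)\ln\frac s{\mu_F^2}+\beta_0\ln\frac{\mu_R^2}{\mu_F^2}\right]\right\}\;}\tag{29}$$

with

$$\begin{aligned}
c_F={}&-2\,[\ln(1-x)+1+x],\\
c_A={}&2\ln^2(1-x)+4\ln x\ln(1-x)-4\,{\rm Li}_2(1-x)+\frac{4\pi^2}3\\
&-4(1-2x)\ln x-(10-4x)\ln(1-x)+16-14x,
\end{aligned}\tag{30}$$

and, up to terms of order $s^2/m_t^4$,

$$C^A(x)=-\frac{\alpha_sC_F}{2\pi x}\,\frac{\alpha_s}{4\pi}\left[\ln(1-x)+x-\frac{x^2s}{12m_t^2}\right].\tag{31}$$

Together with Eqs. (4) and (5), these expressions give $\rho_{1,-1}(V)$ at next-to-leading order for every beam polarization.

## 3 - Numerical values of $\rho_{1,-1}(V)$

The moments $\int_0^1dx\,x^{N-1}C(x)$ are particularly simple. With $S_k=\sum_{i=1}^Ni^{-k}$ and $\mu_R^2=\mu_F^2=s$,

$$C_N=-\frac{\alpha_sC_F}{2\pi}\,\frac{K_N}{N-1},$$

$$K_N=1+\frac{\alpha_s}{4\pi}\left[C_F(2S_1-4)+C_A\Big(2S_1^2+10S_2+6S_1+2+\frac{4S_1}{N-1}\Big)\right].\tag{32}$$

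For $\alpha_s(M_Z)=0.118$ this gives:

| $N$ | 2 | 3 | 4 | 5 | 8 |
|---|---|---|---|---|---|
| $100\,C_N$, lowest order | $-2.50$ | $-1.25$ | $-0.83$ | $-0.63$ | $-0.36$ |
| $K_N$ | 1.95 | 2.04 | 2.13 | 2.22 | 2.42 |
| $100\,C_N$, next-to-leading order | $-4.87$ | $-2.55$ | $-1.78$ | $-1.39$ | $-0.87$ |

For pure $Z$ exchange with $\sin^2\theta_W=0.231$ one has $\Gamma^A/\Gamma=0.297$. The triangle then changes these values of $K_N$ by less than $0.01$.

We now turn to the beam spins. Suppose that either the photon or the $Z$ dominates, and that $V$ and $\bar V$ are counted together. Let $F_T$ and $F_L$ be the usual flavour-averaged transverse and longitudinal functions, known to order $\alpha_s^2$ [14]. At lowest order $F_T=D_q+D_{\bar q}$.

We absorb the triangle term into $F_\Delta$ and define

$$\eta=\frac{2r_{+-}\Gamma_{+-}}{r_{++}\Gamma_{++}+r_{--}\Gamma_{--}}.$$

Dividing Eq. (4) by the cross section gives

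$$\rho_{1,-1}=\frac{\left[\sin^2\theta+(1+\cos^2\theta)\,{\rm Re}\,\eta+2i\cos\theta\,{\rm Im}\,\eta\right]F_\Delta}{\left[1+\cos^2\theta+\sin^2\theta\,{\rm Re}\,\eta\right]F_T+2\sin^2\theta\,(1-{\rm Re}\,\eta)\,F_L}.\tag{33}$$

For fully transverse beams, $\eta=\kappa\,e^{-i(\beta_-+\beta_+)}$. For the photon $\kappa=1$, and for the $Z$, $\kappa=(g_V^2-g_A^2)_l/(g_V^2+g_A^2)_l=-0.989$.

With $f=F_\Delta/F_T$ and $r_L=F_L/F_T$, the cases of Ref. [1] become, for photon exchange:

| Beams | Cases | $\rho_{1,-1}/f$ |
|---|---|---|
| unpolarized, or at least one longitudinal | 1, 2, 4, 9 | $\dfrac{\sin^2\theta}{1+\cos^2\theta+2r_L\sin^2\theta}$ |
| transverse, $\beta_-+\beta_+=0$ | 5 | $1$ |
| transverse, $\beta_-+\beta_+=\pi$ | 6 | $\dfrac{-\cos^2\theta}{\cos^2\theta+2r_L\sin^2\theta}$ |
| transverse, $\beta_-+\beta_+=\pm\pi/2$ | 7, 8 | $\dfrac{\sin^2\theta\mp2i\cos\theta}{1+\cos^2\theta+2r_L\sin^2\theta}$ |

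In Case 3 there is no annihilation. At the $Z$ pole the first row is unchanged. In the approximation $\kappa=-1$, Cases 5 and 6 are interchanged there, and so are Cases 7 and 8.

The configuration $\eta=1$ is the most convenient one. It measures $F_\Delta/F_T$ at every angle, with no dependence on $F_L$.

## 4 - Comments and conclusions

Besides the cancellations noted in Section 2, the result passes two checks against independent information.

The first concerns $c_F$. At this colour order neither an anomalous dimension nor the beta function enters. Conformal symmetry [15] then equates the relative corrections to the moments in deep inelastic scattering and to the conformal moments in DVCS.

Continuing $c_F$ to $x=1/x_B$ and averaging with the Born weight $(N+2)x_B^{N+1}$ gives $2S_1-4$. The relative two-loop DVCS correction of Ref. [9] is

$$-C_F\left[\frac{\ln u}{1-u}+\frac{\ln(1-u)}u+4\right].$$

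It must be averaged with the weight $u(1-u)\,p''(u)$, where $p(u)=P_N(2u-1)$ is a Legendre polynomial and $N$ is even. Integration by parts gives

$$\int_0^1du\,u(1-u)\,p''=2,\qquad\int_0^1du\,u\ln u\;p''=\int_0^1du\,\frac{p-1}u=-2S_1.$$

The average is $C_F(2S_1-4)$, in agreement for every even $N$.

The second check concerns $c_A$, which behaves as $-4\ln x$ at small $x$. For a soft gluon the scale in Eq. (29) should be $x^2s$, which accounts for $-8\ln x$. The radiation of harder gluons obeys the BFKL equation [16]. Its eigenvalue for the double helicity flip is $\chi(n=2,\gamma=1)=\psi(1)-\psi(2)=-1$, which adds $+4\ln x$. The sum agrees with Eq. (30).

The result differs from the model of Eq. (1) in its quark couplings. The model contains $G_{\sigma+}G^*_{\sigma'-}$, whereas Eq. (4) contains $\sum_hG_{\sigma h}G^*_{\sigma'h}$. With unpolarized beams, the model therefore changes sign between photon and $Z$ exchange. In QCD the moments of $D_\Delta$ evolve multiplicatively, so those of $\rho_{1,-1}\,d\sigma$ keep their sign. This test requires no knowledge of $D_\Delta$.

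The size of the effect can be estimated from the parton model inequality $|D_\Delta|\le D_g$. For unpolarized beams integrated over $\theta$, Eq. (33) gives $\rho_{1,-1}=F_\Delta/[2(F_T+F_L)]$. With the weight $x_E^4$, which selects fast mesons, one finds at the $Z$ pole

$$|\rho_{1,-1}|\lesssim0.007\,\frac{D_g}{F_T+F_L},$$

where the functions are replaced by their fifth moments. OPAL reported ${\rm Re}\,\rho_{1,-1}=-0.09\pm0.03$ for $K^{*0}$ mesons with momentum fraction above 0.3 [3]. Unless gluon fragmentation is much stronger than quark fragmentation, a value of that size would have to come from power corrections.

We have not computed such corrections, and the coherent mechanism may be among them. The function $D_\Delta$ is non-perturbative and must be measured. The large values of $K_N$ also suggest that still higher orders may matter.

In summary, the leading power part of $\rho_{1,-1}(V)$ is now known through order $\alpha_s^2$ for arbitrarily polarized beams, in terms of one universal function. The correction is as large as the lowest order term, so it must be included in any extraction of $D_\Delta$ from $e^+e^-$ data.
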